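\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline K}
\newcommand{\Qnr}{\Q_p^{nr}}
\newcommand{\OC}{O_{\C_p}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Bcris}{B^+_{\mathrm{cris}}}
\newcommand{\BdR}{B^+_{\mathrm{dR}}}
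\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\can}{\mathrm{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\begin{document}

\title[Wild Galois representations]{Wild Galois representations: the $p$-adic Tate module of an elliptic curve over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with potentially good reduction over a finite extension of $\Q_p$. We determine the $p$-adic Tate module of $E$, as a lattice with Galois action, from a Weierstrass equation. There is no restriction on $p$, on the field or on the action of inertia, and the same formula gives the $\ell$-adic representation for all $\ell\neq p$. Unless $E$ is a quadratic twist of a curve with good reduction, the answer has a closed form in terms of two hypergeometric series and the $p$-adic Gamma function. When inertia acts through $C_3\rtimes C_4$, $Q_8$ or $SL_2(\F_3)$, we also show that the $p$-adic Tate module determines the curve.
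\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with algebraic closure $\Kb$, absolute Galois group $G_K$ and inertia group $I_K$. Let $E/K$ be an elliptic curve, written in terms of its usual invariants as
\begin{equation}\label{weier}
y^2=x^3-\frac{c_4(E)}{48}\,x-\frac{c_6(E)}{864}.
\end{equation}
For every prime $\ell$ we have a representation $\rho_{E,\ell}$ of $G_K$ on the Tate module $T_\ell(E)$ and on $V_\ell(E)=T_\ell(E)\otimes\Q_\ell$, and one would like to read it off from the equation. If $j(E)$ is not integral, Tate's uniformisation does this for all $\ell$. We therefore assume that $j(E)$ is integral, that is, that $E$ has potentially good reduction.

For $\ell\ne p$ the image of inertia is a finite group, determined by Kraus \cite{kraus}. It is cyclic, or $C_3\rtimes C_4$ with $p=3$, or one of $Q_8$, $SL_2(\F_3)$ with $p=2$. Coppola \cite{cop3} described $V_\ell(E)$ for $\ell\neq3$ in the case $C_3\rtimes C_4$. She later treated the other wild cases \cite{cop2,copcyc} and a family of hyperelliptic curves \cite{cophyp}, always for $\ell\neq p$.

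For $\ell=p$ the representation depends also on a continuous parameter, the Hodge filtration, which cannot be seen on the reduced curve. The filtered modules that occur over $\Q_p$ were classified by Volkov \cite{volkov} for $p\geq5$ and by Bosco \cite{bosco} for $p=3$. Bisatt, Furio and Lombardo \cite{BFL} recently showed how to compute the parameter from an equation when $K=\Q_p$, $p>3$, the reduction is potentially supersingular, and the inertia image has order $3$, $4$ or $6$ and less than $p-1$. We know of no such result for wild reduction or for general $K$.

In this work we remove the hypothesis $\ell\neq p$ from Coppola's theorem, together with the hypotheses on $p$ and on inertia, and for $\ell=p$ we find the lattice $T_p(E)$ as well as $V_p(E)$. We use Fontaine's rings $\Ainf\subset\Acris\subset\Bcris\subset\BdR$, the Frobenius $\varphi$ of $\Bcris$ and of $\Qnr$, and the map $\theta\colon\BdR\to\C_p$. Recall that $\BdR$ contains $\Kb$.

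Choose $d\in\{2,3\}$ different from $p$, and define $e$, $c_4(z)$ and $c_6(z)$ as follows:
\[
\begin{array}{c|ccc}
d&e&c_4(z)&c_6(z)\\ \hline
2&4&(z^2+3)/4&z(z^2-9)/8\\
3&3&z(z^3+8)/9&(z^6-20z^3-8)/27
\end{array}
\]
Choose $z_0\in\Kb$ and $u\in\Kb^\times$ with
\[
c_4(E)=u^4c_4(z_0),\qquad c_6(E)=u^6c_6(z_0).
\]
Then $z_0$ is integral and $1-z_0^d$ is a unit (see Section \ref{setup}). Let $\tau\in\Qnr$ be the Teichm\"uller representative of the residue class of $z_0$. For a function $f(z)$ write $[f]$ for the column vector $(f,(1-z^d)f')^t$. Let $f_0,f_1$ be the power series in $z-\tau$ which solve
\begin{equation}\label{PF}
\bigl((1-z^d)f'\bigr)'=(d/e)^2z^{d-2}f
\end{equation}
and for which the matrix $U=([f_0],[f_1])$ is the identity at $\tau$. They converge for $|z-\tau|<1$, and we put
\[
\Pi=\mat{u^{-1}}{0}{uz_0^{d-1}/12}{-u/d^2}U(z_0)\in\GL_2(\Kb).
\]
Finally, for $N\geq1$ prime to $e$ and $n\geq0$, put
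\[
P_N(z)=\hyp\Bigl(\frac{1-N}e,\frac{1+N}e;1;1-z^d\Bigr),\qquad Y_n=\bigl([P_{p^n}],[P_{(e-1)p^n}]\bigr).
\]
The $P_N$, expanded at $z=1$, are polynomials in $z$. For $d=2$ they are the Legendre polynomials.

\begin{theorem}\label{mainthm}
Let $E$ be an elliptic curve with potentially good reduction over a $p$-adic field $K$. The limit
\[
\Phi=\lim_{n\to\infty}Y_{n+1}(\tau)\,Y_n(\tau^p)^{-1}
\]
exists, is congruent to its $n$-th term modulo $p^n$, and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The subspace
\[
\bigl\{\Pi y:\ y\in(\Bcris)^2,\ \ \Phi\varphi(y)=py,\ \ f_0(z_0)\theta(y_1)+f_1(z_0)\theta(y_2)=0\bigr\}
\]
of $(\BdR)^2$ is stable under the coordinatewise action of $G_K$, and it is isomorphic to $V_p(E)$. The filtered $(\varphi,G_K)$-module $D_{\mathrm{pst}}(V_p(E))$ is $\Pi\cdot(\Qnr)^2\subset\Kb^2$, with the coordinatewise Galois action, with $\varphi(\Pi y)=p^{-1}\Pi\Phi\varphi(y)$, and with Hodge line $\Fil^0=0\times\Kb$.
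\item Let $Z\in\Ainf$ satisfy $\theta(Z)=z_0$. If $p$ is odd or $\tau=0$, then $T_p(E)$ corresponds to the vectors $\Pi y$ in \textup{(a)} with
\[
U(Z)y\in\Acris\times\Acris .
\]
If $p=2$ and $\tau\ne0$, take $Z$ of the form $(S^3+2)/(3S)$ with $S\in\Ainf^\times$. Then the condition is $U(Z)y\in2\Acris\times\Acris$.
\item Let $\ell\neq p$, and let $g\in G_K$ induce $x\mapsto x^{p^n}$ on $\overline\F_p$, with $n\geq0$. Then $\rho_{E,\ell}(g)$ has the same characteristic polynomial as
\[
p^n\,\Pi^{-1}g(\Pi)\bigl(\Phi\,\varphi(\Phi)\cdots\varphi^{n-1}(\Phi)\bigr)^{-1},
\]
and this determines $V_\ell(E)$.
\end{enumerate}
\end{theorem}

If $E$ is not a quadratic twist of a curve with good reduction, then the inertia image has order greater than $2$, so $j(E)$ reduces to $0$ or $1728$. In all these cases the limit can be evaluated. Put $a=1/e$. Put $a'=a$ if $p\equiv1\pmod e$, and $a'=1-a$ otherwise. With $\Gamma_p$ denoting Morita's Gamma function, let
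\[
\gamma=\Gamma_p(a')^2/\Gamma_p(2a')\in\Z_p^\times .
\]

\begin{theorem}\label{closed}
Suppose that $j(E)$ reduces to $0$ or $1728$. Then $d$ and $z_0$ can be chosen so that $\tau=0$. For such a choice
\[
f_0=\hyp(a,a;2a;z^d),\qquad f_1=z\,\hyp(1-a,1-a;2-2a;z^d),
\]
\[
\Phi=\mat{\gamma}{0}{0}{p/\gamma}\ \text{ if }p\equiv1\ (\mathrm{mod}\ e),\qquad
\Phi=\mat{0}{-p/\gamma}{\gamma}{0}\ \text{ if }p\equiv-1\ (\mathrm{mod}\ e).
\]
In the second case, which includes $p=2$ and $p=3$, we have inside $\BdR$
\begin{equation}\label{oneline}
V_p(E)\cong\ker\theta\cap\Bigl\{\frac{\gamma f_1(z_0)\,x-f_0(z_0)\,\varphi(x)}{u}:\ x\in\Bcris,\ \varphi^2(x)=-px\Bigr\}.
\end{equation}
\end{theorem}

For the curves $y^2=(x-\alpha_1)(x-\alpha_2)(x-\alpha_3)$ over a $3$-adic field studied in \cite{cop3}, the missing representation $V_3(E)$ is thus given by \eqref{oneline} with $d=2$ and
\begin{equation}\label{three}
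z_0=\frac{2\alpha_3-\alpha_1-\alpha_2}{\alpha_2-\alpha_1},\qquad u=2\sqrt{\alpha_2-\alpha_1},\qquad\gamma=\frac{\Gamma_3(3/4)^2}{\Gamma_3(3/2)}.
\end{equation}
For such a curve put
\[
t=\frac{\gamma f_1(z_0)-\sqrt{-3}\,f_0(z_0)}{\gamma f_1(z_0)+\sqrt{-3}\,f_0(z_0)},\qquad J(E)=t^6+t^{-6}.
\]
We will see that $J(E)$ lies in $K\cup\{\infty\}$ and depends only on $E$. The last result shows how much more is remembered at $\ell=p$ than at the other primes.

\begin{theorem}\label{rigid}
Let $E,E'$ be elliptic curves over $K$, and suppose that $E$ has inertia image $C_3\rtimes C_4$, $Q_8$ or $SL_2(\F_3)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $V_p(E)\cong V_p(E')$ if and only if $E$ and $E'$ are isogenous over $K$. We have $T_p(E)\cong T_p(E')$ if and only if they are isomorphic over $K$.
\item Suppose that both curves have inertia image $C_3\rtimes C_4$ and that $\End_{\Kb}(E)=\Z$. Then $V_3(E')$ is a twist of $V_3(E)$ by a character of order at most $2$ if and only if $J(E)=J(E')$.
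\end{enumerate}
\end{theorem}

Several of the underlying ideas are classical. That the Hodge filtration in a residue disc is described by solutions of the Picard--Fuchs equation is the principle behind $p$-adic period maps; see \cite{BO,GH}, and \cite{andre} for the hypergeometric case. Gamma values in the Frobenius matrices of curves with complex multiplication are known from \cite{katzJ,coleman}. Our main step is a congruence modulo $N^2$ between $P_{pN}$ and $P_N$ (Theorem \ref{congruence}), which yields the whole Frobenius matrix at every point, ordinary or supersingular, and for every $p$. Congruences of this strength were proved for Legendre polynomials at points with complex multiplication by Coster and van Hamme \cite{CvH}, and related ones, under ordinarity conditions, by Beukers and Vlasenko \cite{BV}. Our proof follows Dwork's idea \cite{dwork} of varying the hypergeometric parameters $p$-adically.

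Section \ref{preliminaries} collects what we need from $p$-adic Hodge theory. In Section \ref{frobenius} we compute the Frobenius matrix. Theorems \ref{mainthm} and \ref{closed} are proved in Section \ref{potgood}, and Theorem \ref{rigid} in Section \ref{nonabelian}.

\section{Preliminaries}\label{preliminaries}

We normalise the valuation by $v(p)=1$. Let $L\subset\Kb$ be a finite extension of $\Q_p$, and let $\cE/O_L$ be an elliptic curve with special fibre $\tilde E$. Put
\[
D=H^1_{\mathrm{cris}}(\tilde E)\otimes\Qnr,\qquad \cM=H^1_{\mathrm{cris}}\bigl((\cE\otimes\OC/p)/\Acris\bigr).
\]
The module $\cM$ is the de Rham cohomology of any lift of $\cE\otimes\OC/p$ to $\Acris$. It is also the Dieudonn\'e module of the $p$-divisible group $G$ of $\cE\otimes\OC/p$ \cite{BBM}.

For large $n$, the curves $\cE\otimes O_L/p$ and $\tilde E\otimes O_L/p$ have the same $n$-th Frobenius twist. Their $p^n$-Frobenius isogenies therefore define a quasi-isogeny between them, independent of $n$. As in \cite[\S2]{BO}, it induces identifications
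\begin{equation}\label{ident}
D\otimes\Bcris=\cM[1/p],\qquad D\otimes\Kb=\HdR(\cE_{\Kb}).
\end{equation}
A homomorphism $\xi\colon\Q_p/\Z_p\to G$ induces a map of Dieudonn\'e modules $\int_\xi\colon\cM\to\Acris$. By reduction and linearity this defines $\int_\xi$ for every $\xi\in V_p(\cE)$. We can restrict it to $D$, and then extend it to a $\Kb$-linear map $\HdR(\cE_{\Kb})\to\BdR$.

\begin{theorem}\label{comparison}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The map $\xi\mapsto\int_\xi$ identifies $V_p(\cE)$ with the space of $\varphi$-equivariant $\Qnr$-linear maps $D\to\Bcris$ whose $\Kb$-linear extension sends the invariant differentials into $\ker\theta$. It identifies $D_{\mathrm{pst}}(V_p(\cE))$ with the dual of $D$.
\item The map $\xi\mapsto\int_\xi$ is a bijection from $\Hom(\Q_p/\Z_p,G)$ to the set of $\varphi$-equivariant $\Acris$-linear maps $\cM\to\Acris$.
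\item If a homomorphism between the special fibres of two such curves respects the Hodge filtrations under \eqref{ident}, then a non-zero multiple of it lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Fontaine's comparison theorem \cite[\S6]{fontaine}; see also \cite[\S1]{SW}. Part (ii) is \cite[Theorem A]{SW}, which says that the Dieudonn\'e functor is fully faithful over the quotient of a perfect ring by a regular ideal, applied to $\OC/p$. Part (iii) is \cite[Theorem 3.15]{BO}.
\end{proof}

These constructions are canonical, and a smooth model is unique. So, by transport of structure, if $E/K$ has potentially good reduction then
\begin{equation}\label{equivariance}
\int_{g\xi}\alpha=g\Bigl(\int_\xi\alpha\Bigr)\qquad\text{for }g\in G_K,\ \xi\in V_p(E),\ \alpha\in\HdR(E/K).
\end{equation}

\begin{lemma}\label{lattice}
Let $\xi\in V_p(\cE)$, with image $\xi_0$ in $V_p(\cE)/T_p(\cE)=\cE[p^\infty](\Kb)$. If $p=2$ and $\tilde E$ is ordinary, then $\int_\xi\cM\subset\Acris$ if and only if $\xi_0$ lies in the subgroup of order $2$ of the formal group. In all other cases, $\int_\xi\cM\subset\Acris$ if and only if $\xi\in T_p(\cE)$.
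\end{lemma}

\begin{proof}
The group $\Hom(\Q_p/\Z_p,G)$ consists of the sequences with first term zero in the $\Q_p$-vector space $\varprojlim_{\times p}G(\OC/p)$. So, by Theorem \ref{comparison}(ii), $\int_\xi$ is integral exactly when $\xi_0$ vanishes modulo $p$. This means that $\xi_0$ is a point of the formal group whose parameter has valuation at least $1$.

A point of exact order $p^n>1$ has parameter of valuation at most $1/(p^n-p^{n-1})$ \cite[IV, Theorem 6.1]{silv}. This leaves only $p^n=2$. For a smooth Weierstrass model $[2](X)=2X-a_1X^2+\cdots$, and this series has a non-zero root of valuation at least $1$ if and only if $a_1$ is a unit, that is, $\tilde E$ is ordinary. In that case the formal group has a single point of order $2$.
\end{proof}

We also recall some properties of $\Gamma_p$, valid for all $p$ \cite[\S11.6]{cohen}. It is locally analytic on $\Z_p$, with $\Gamma_p(0)=1$, and for integers $n\geq0$
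\begin{equation}\label{gammap}
\frac{\Gamma_p(x+n)}{\Gamma_p(x)}=(-1)^n\prod_{\substack{0\le j<n\\ p\,\nmid\, x+j}}(x+j),\qquad
\Gamma_p(1+n)\Gamma_p(-n)=(-1)^{n+1-\lfloor n/p\rfloor}.
\end{equation}
We write $\psi=\Gamma_p'/\Gamma_p$ and $\kappa=e^3\in\{64,27\}$, and $\log$ is the $p$-adic logarithm.

\begin{lemma}\label{digamma}
We have $2p\,(\psi(a)-\psi(0))=-(p-1)\log\kappa$.
\end{lemma}

\begin{proof}
For $m$ prime to $p$ and $k\geq0$, the first formula in \eqref{gammap} gives
\[
\prod_{0\le i<m}\frac{\Gamma_p(i/m+pk)}{\Gamma_p(i/m)}=m^{-m(p-1)k}\,\Gamma_p(mpk).
\]
Differentiating at $k=0$ we get $p\sum_{0<i<m}(\psi(i/m)-\psi(0))=-m(p-1)\log m$. The second formula gives $\psi(1-x)=\psi(x)$. If $e=3$ take $m=3$. If $e=4$ subtract the case $m=2$ from the case $m=4$.
\end{proof}

\section{The Frobenius matrix}\label{frobenius}

\subsection{Setup}\label{setup}

Put $w=1-z^d$, and let $R$ be the $p$-adic completion of $\Z_p[z,1/w]$. Note that $1-2a=1/d$. Let $E_z$ be the curve \eqref{weier} with invariants $c_4(z)$, $c_6(z)$, and let $\omega=dx/2y$, $\eta=x\,dx/2y$. Its discriminant is $\Delta=(-w/\kappa)^d$.

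For $d=2$, the curve $y^2=x(x+1)(x+\frac{1-z}2)$ has invariants $2^4c_4(z)$ and $2^6c_6(z)$. For $d=3$, the curve
\begin{equation}\label{hesse}
y^2+(z+2)xy+\tfrac13(z^2+z+1)y=x^3
\end{equation}
has invariants $(-3)^2c_4(z)$ and $(-3)^3c_6(z)$, so $E_z$ is its twist by $\Q(\sqrt{-3})$, which is unramified at $p$. In both cases $E_z$ therefore has a smooth model over $\Z_p[z,1/w]$ on which $\omega$ generates the invariant differentials. We denote this model by $E_z$ too.

The possible values of $z_0$ are the roots of $c_4(z)^3-j(E)\Delta(z)$. This polynomial has integral coefficients and unit leading coefficient, so $z_0$ is integral. If $z_0^d$ reduced to $1$, then $c_4(z_0)$ would be a unit and $\Delta(z_0)$ would not, which is impossible. So $1-z_0^d$ is a unit, and $E_{z_0}$ is a smooth model of $E$ over a finite extension of $K$.

Let $\cH=\HdR(E_z/R)$, let $\nabla$ be the Gauss--Manin derivative along $d/dz$, and put $\omega^*=w\nabla\omega$.

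\begin{lemma}\label{GM}
The classes $\omega,\omega^*$ form a basis of $\cH$, their cup product is constant, and
\[
\eta=\frac{z^{d-1}}{12}\,\omega-\frac1{d^2}\,\omega^*,\qquad\nabla\omega^*=(d/e)^2z^{d-2}\omega .
\]
\end{lemma}

\begin{proof}
With $\mu=(2c_4c_6'-3c_6c_4')/(1728\Delta)$, the classical formulae for the connection are
\[
\nabla\omega=-\frac{\Delta'}{12\Delta}\omega+\mu\eta,\qquad\nabla\eta=-\frac{c_4\mu}{144}\omega+\frac{\Delta'}{12\Delta}\eta .
\]
For both values of $d$ one finds $\mu=-d^2/w$ and $\Delta'/\Delta=z^{d-1}\mu$, and substitution gives the two identities. The cup product of $\omega$ and $\eta$ is $\pm1$, so that of $\omega$ and $\omega^*$ is the unit $\mp d^2$.
\end{proof}

Thus \eqref{PF} is the Picard--Fuchs equation of $\omega$. Near $z=1$ we use the coordinate $w$, with $z=(1-w)^{1/d}$. Put $\Lambda=\Z_p[[w]]$ and $\delta=w\,d/dw$. For $c\in\{a,1-a\}$ and $\eps\in\Z_p$ define
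\[
\cL_{c,\eps}=\delta^2-w\bigl((\delta+c)^2-\eps^2\bigr),\qquad
b_c(k;s,\eps)=\prod_{0\le i<k}\frac{(c+s+i)^2-\eps^2}{(1+s+i)^2}.
\]
The operator $\cL_{c,\eps}$ kills
\[
F_{c,\eps}=\sum_{k\ge0}b_c(k;0,\eps)w^k=\sum_{k\ge0}\binom{\eps-c}{k}\binom{-\eps-c}{k}w^k\in\Lambda .
\]
The unique solution of $\cL_{c,0}$ in $F_{c,0}\cdot(\log w-\log\kappa)+w\Q_p[[w]]$ is
\[
\tilde F_c=\frac{d}{ds}\Big|_{s=0}\sum_{k\geq0}b_c(k;s,0)w^{k+s}-F_{c,0}\log\kappa .
\]
We abbreviate $F=F_{a,0}$ and $\tilde F=\tilde F_a$. Euler's transformation of the hypergeometric equation gives
\begin{equation}\label{euler}
F_{a,\eps}=(1-w)^{c-a}F_{c,\eps},\qquad\tilde F=(1-w)^{c-a}\tilde F_c .
\end{equation}
In the coordinate $z$, the equation $\cL_{a,\eps}f=0$ reads
\begin{equation}\label{deformed}
(wf')'=d^2(a^2-\eps^2)z^{d-2}f .
\end{equation}
For $\eps=0$ this is \eqref{PF}.

By definition $P_N=F_{a,\eps}$ with $\eps=N/e$. There is exactly one $c\in\{a,1-a\}$ for which $m=\eps-c$ is an integer, and $m\geq0$. By \eqref{euler},
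\begin{equation}\label{poly}
P_N=(1-w)^{c-a}\sum_{k=0}^m\binom mk\binom{m-2\eps}{k}w^k .
\end{equation}
The first factor is $1$ if $N\equiv1\pmod e$, and $z$ if $N\equiv-1\pmod e$. So $P_N\in\Z_p[z]$.

\begin{lemma}\label{det}
We have $\det Y_n\in p^nR^\times$.
\end{lemma}

\begin{proof}
Let $N=p^n$. In some order, $P_N$ and $P_{(e-1)N}$ are $g_1(w)$ and $zg_2(w)$, where $g_i$ is a polynomial of degree $m_i$. From the values of $m$ above, $m_1+m_2=N-1$ and $1+d(m_2-m_1)=\pm N$. The leading coefficient of $g_i$ has the form $\binom{m_i-2\eps}{m_i}$ with $p^n\mid\eps$ and $m_i<p^n$, so it is a unit by Lucas' theorem. Hence
\[
\pm\det Y_n=w\Bigl(g_1g_2-d(1-w)\Bigl(g_1\frac{dg_2}{dw}-g_2\frac{dg_1}{dw}\Bigr)\Bigr)
\]
is a polynomial in $w$ of degree $N$, without constant term, whose leading coefficient is $N$ times a unit. By \eqref{deformed}, its derivative with respect to $w$ lies in $N^2g_1g_2\Z_p$. So for $0<k<N$ the coefficient of $w^k$ is divisible by $N^2/k$, hence by $pN$.
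\end{proof}

\subsection{The expansion at the cusp}

In this subsection $\varphi$ is the substitution $w\mapsto w^p$, $\log w\mapsto p\log w$.

\begin{lemma}\label{cusp}
There are $\alpha,\beta\in\Lambda$ such that the operator $\Psi f=\alpha\varphi(f)+\beta\varphi(\delta f)$ satisfies
\[
\Psi F=F,\qquad\Psi\tilde F=p\tilde F,\qquad\Psi F_{a,\eps}\equiv F_{a,p\eps}\pmod{\eps^2\Lambda}\quad\text{for all }\eps\in\Z_p .
\]
\end{lemma}

\begin{proof}
The number $r_0=pa'-a$ is an integer with $0\le r_0<p$. For $j\geq0$, the number $a+j$ is divisible by $p$ exactly when $j=r_0+pi$, and then $a+j=p(a'+i)$. Consider
\[
h(X)=\Bigl(\prod_{0\le j<p,\ j\neq r_0}(a+j+X)\Big/\prod_{0<j<p}(j+X)\Bigr)^2 .
\]
This is the square of an element of $1+p\Z_p[[X]]$, so $\log h=\sum l_jX^j$ with $l_j\in2p\Z_p$.

Let $S_j$ be the polynomial with $S_j(k)=\sum_{0\le i<k}i^j$. It is integer-valued of degree $j+1$, so its coefficients have valuation at least $-v((j+1)!)\geq-j$. By the formula in terms of Bernoulli numbers they also have valuation at least $-1-v(j+1)$. Hence $\sum l_jp^jS_j$ converges in $2p\Z_p\langle X\rangle$, where $\Z_p\langle X\rangle$ is the ring of power series whose coefficients tend to $0$. Its exponential $H\in\Z_p\langle X\rangle$ satisfies $H(0)=1$ and $H(X+1)=H(X)h(pX)$. By \eqref{gammap}, for integers $k\geq0$ we have
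\[
H(k)=\Bigl(\frac{\Gamma_p(a+pk)}{\Gamma_p(a)\Gamma_p(pk)}\Bigr)^2 .
\]
So Lemma \ref{digamma} gives $H'(0)=-(p-1)\log\kappa$.

For $0\le r<p$ put
\[
H_r(X)=H(X)\prod_{0\le j<r}\Bigl(\frac{a+j+pX}{1+j+pX}\Bigr)^2\in\Z_p\langle X\rangle .
\]
In the product defining $b_a(pk+r;ps,p\eps)$, take the numerators of index $r_0+pi$ and the denominators of index $p-1+pi$, for $0\le i<k$. Together they give $b_{a'}(k;s,\eps)$. The remaining factors form a polynomial in $\eps^2$ with integral coefficients, whose constant term is $H_r(k+s)/H(s)$. Therefore, for $s$ near $0$,
\begin{align}
b_a(pk+r;0,p\eps)&\equiv H_r(k)\,b_{a'}(k;0,\eps)\pmod{\eps^2},\label{b1}\\
H(s)\,b_a(pk+r;ps,0)&=H_r(k+s)\,b_{a'}(k;s,0).\label{b2}
\end{align}
Define $\mathcal Df=\sum_{0\le r<p}w^r\varphi(H_r(\delta)f)$. By \eqref{b1} we have $\mathcal DF_{a',\eps}\equiv F_{a,p\eps}\pmod{\eps^2}$, and in particular $\mathcal DF_{a',0}=F$. Multiply \eqref{b2} by $w^{pk+r+ps}$, sum, and differentiate at $s=0$. This gives
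\[
\mathcal D\tilde F_{a'}=p\tilde F+\bigl(H'(0)+(p-1)\log\kappa\bigr)F=p\tilde F .
\]

It remains to replace $\mathcal D$ by an operator of order one. The leading coefficient $1-w$ of $\cL_{a',0}$ is a unit, so $\delta^j=\alpha_j+\beta_j\delta+Q_j\cL_{a',0}$ with $\alpha_j,\beta_j\in\Lambda$ and $Q_j\in\Lambda[\delta]$. In $\mathcal D$, replace each $\delta^j$ by $\alpha_j+\beta_j\delta$. Since the coefficients of $H_r$ tend to $0$, we obtain an operator of order one with coefficients in $\Lambda$. It agrees with $\mathcal D$ on the solutions of $\cL_{a',0}$, all sums converging coefficient by coefficient. It agrees with $\mathcal D$ modulo $\eps^2$ on $F_{a',\eps}$, because $\cL_{a',0}F_{a',\eps}\in\eps^2\Lambda$. By \eqref{euler}, we get $\Psi$ by applying this operator to $(1-w)^{a-a'}f$.
\end{proof}

\subsection{The congruence}

For any lift of Frobenius $\varphi$, the Verschiebung of $E_z\bmod p$ induces a horizontal map $V\colon\cH\to\varphi^*\cH$. The maps attached to two lifts correspond under the Taylor isomorphism
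\begin{equation}\label{taylor}
\varphi_1^*\alpha\longmapsto\sum_{k\geq0}\frac{(\varphi_1(z)-\varphi_2(z))^k}{k!}\,\varphi_2^*(\nabla^k\alpha),
\end{equation}
which can be computed in any coordinate. For the lift $\varphi(z)=z^p$ on $R$, define the matrix $M(z)$ by $V(\omega,\omega^*)^t=M\,(\varphi^*\omega,\varphi^*\omega^*)^t$. As $V$ multiplies cup products by $p$, we have $\det M=p$.

\begin{theorem}\label{congruence}
For every $N\geq1$ prime to $e$,
\[
[P_{pN}](z)\equiv M(z)\,[P_N](z^p)\pmod{N^2R}.
\]
Consequently $M(z)\equiv Y_{n+1}(z)Y_n(z^p)^{-1}\pmod{p^nR}$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Let $\lambda_N\colon\cH\to R$ be the linear form taking $(\omega,\omega^*)^t$ to $[P_N]$. By Lemma \ref{GM} and \eqref{deformed}, it is horizontal modulo $N^2$. We must show that
\begin{equation}\label{goal}
\lambda_{pN}\equiv(\varphi^*\lambda_N)\circ V\pmod{N^2}.
\end{equation}
Both sides are horizontal modulo $N^2$, so it is enough to compare their values on $\omega$. We may do so over the $p$-adic completion $\Lambda'$ of $\Lambda[1/w]$, since $R/p^m\to\Lambda'/p^m$ is injective for all $m$. Moreover $\lambda_N(\nabla^k\alpha)\equiv(d/dz)^k\lambda_N(\alpha)$ modulo $N^2$. So, by Taylor's formula, $\varphi_2^*\lambda_N$ takes the sum in \eqref{taylor} to $\varphi_1(\lambda_N(\alpha))$ modulo $N^2$. Hence the right side of \eqref{goal} does not depend on the lift, and we may use $\varphi(w)=w^p$.

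We now compare $E_z$ with a Tate curve. Since $1/j(E_z)\in(-w/\kappa)^d(1+w\Lambda)$, there is $q\in(-w/\kappa)(1+w\Lambda)$ such that $\mathrm{Tate}(q^d)$ has the same $j$-invariant as $E_z$. Both curves have $(c_4,c_6)=(1,-1)$ at $w=0$. So they are isomorphic over $\Q_p((w))$, with $\omega=F_1\omega_\can$ for some $F_1\in1+w\Q_p[[w]]$. Let $\eta_\can$ be the derivative of $\omega_\can$ along $q\,d/dq$. It is horizontal \cite[Appendix 1]{katzM}, so $F_1$ and $F_1\log q$ solve \eqref{PF}. Looking at leading terms, we find
\[
F_1=F,\qquad F\log q=\tilde F .
\]
In particular $F_1\in\Lambda$. The isomorphism is thus defined over the fraction field of the normal ring $\Lambda[1/w]$, and hence over this ring.

The isogeny $\mathrm{Tate}(q^{dp})\to\mathrm{Tate}(q^d)$ induced by the identity of $\mathbb G_m$ lifts Verschiebung. So for the lift $q\mapsto q^p$, the map $V$ sends $\omega_\can$ to its pullback. Passing to our $\varphi$ by \eqref{taylor} in the coordinate $q$, we get
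\[
V\omega_\can=\varphi^*\omega_\can+\nu\,\varphi^*\eta_\can,\qquad\nu=\log\bigl(q^p/\varphi(q)\bigr)\in p\Lambda .
\]
Hence the right side of \eqref{goal} takes on $\omega$ the value $\Psi_1P_N$, where
\[
\Psi_1f=F\cdot\Bigl(\varphi(f/F)+\nu\,\varphi\Bigl(q\frac{d}{dq}(f/F)\Bigr)\Bigr).
\]
This operator has the same shape as $\Psi$ in Lemma \ref{cusp}, and it also sends $F$ to $F$ and $\tilde F$ to $p\tilde F$. The Wronskian of $F$ and $\tilde F$ is non-zero, so $\Psi_1=\Psi$. Lemma \ref{cusp} with $\eps=N/e$ now gives \eqref{goal}.

Finally, $Y_{n+1}(z)\equiv M(z)Y_n(z^p)\pmod{p^{2n}}$, and $p^nY_n(z^p)^{-1}$ is integral by Lemma \ref{det}. This gives the last statement.
\end{proof}

\section{Curves with potentially good reduction}\label{potgood}

By Theorem \ref{congruence}, the limit in Theorem \ref{mainthm} exists, has the stated rate of convergence, and equals $\Phi=M(\tau)$. We apply Section \ref{preliminaries} to $\cE=E_{z_0}$, over a field $L$ containing $K$, $z_0$ and $u$. Its special fibre is the reduction $\tilde E_\tau$ of $E_\tau$, so $D$ has the basis $\omega_\tau,\omega_\tau^*$. The composite of Frobenius and Verschiebung is $p$, so
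\begin{equation}\label{frobD}
\Phi\col{\varphi(\omega_\tau)}{\varphi(\omega^*_\tau)}=p\col{\omega_\tau}{\omega^*_\tau}.
\end{equation}

\subsection{The case $\ell=p$}

\begin{lemma}\label{transport}
Let $(A,Z)$ be either $(O_L,z_0)$, or $\Acris$ together with an element $Z\in\Ainf$ such that $\theta(Z)=z_0$. Then $U(Z)$ converges in $\GL_2(A[1/p])$. Under \eqref{ident}, the basis $\omega_Z,\omega^*_Z$ of $\HdR(E_Z/A)$ satisfies
\[
(\omega_Z,\omega_Z^*)^t=U(Z)\,(\omega_\tau,\omega^*_\tau)^t .
\]
\end{lemma}

\begin{proof}
Let $M_n(z)=M(z)M(z^p)\cdots M(z^{p^{n-1}})$, and let $U_n$ be the analogue of $U$ at the point $\tau^{p^n}$. Since $V$ is horizontal,
\begin{equation}\label{dworktrick}
U(z)=M_n(z)\,U_n(z^{p^n})\,M_n(\tau)^{-1};
\end{equation}
indeed both sides solve the same differential system and agree at $\tau$. The $k$-th Taylor coefficient of $U_n$ has denominator dividing $k!$. Letting $n$ grow in \eqref{dworktrick}, we see that $U$ converges for $|z-\tau|<1$. Its determinant is $1$ by \eqref{PF}.

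Some power of $Z-\tau$ lies in $pA$. For $\Acris$ this holds because a power lies in the ideal $(p,\ker\theta)$, which has divided powers. So $z\mapsto Z$ defines a continuous homomorphism from the ring of analytic functions on the disc to $A[1/p]$.

For large $n$ we have $Z^{p^n}\equiv\tau^{p^n}\pmod{pA}$. Then $U_n(Z^{p^n})$ is the Taylor series which identifies the de Rham cohomologies of $E_{Z^{p^n}}$ and $E_{\tau^{p^n}}$, two lifts of the same curve. By the construction of \eqref{ident}, the matrix we want is $M_n(Z)U_n(Z^{p^n})M_n(\tau)^{-1}$. This is $U(Z)$ by \eqref{dworktrick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}\textup{(a)} and \textup{(b)}]
Let $\omega_E=dx/2y$ and $\eta_E=x\,dx/2y$ on \eqref{weier}. They form a basis of $\HdR(E/K)$. Under the isomorphism with $E_{z_0}$ given by $u$, they become $u^{-1}\omega$ and $u\eta$. Lemmas \ref{GM} and \ref{transport} give
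\begin{equation}\label{Pi}
(\omega_E,\eta_E)^t=\Pi\,(\omega_\tau,\omega_\tau^*)^t .
\end{equation}
A linear map $D\to\Bcris$ is given by the image $y$ of $(\omega_\tau,\omega^*_\tau)^t$. By \eqref{frobD}, it commutes with $\varphi$ if and only if $\Phi\varphi(y)=py$. By \eqref{Pi}, it sends $\omega_E$ into $\ker\theta$ if and only if $f_0(z_0)\theta(y_1)+f_1(z_0)\theta(y_2)=0$. So Theorem \ref{comparison}(i) shows that
\[
\xi\longmapsto\Bigl(\int_\xi\omega_E,\int_\xi\eta_E\Bigr)^t=\Pi y
\]
is a bijection from $V_p(E)$ onto the space in (a). It is $G_K$-equivariant by \eqref{equivariance}. In the same way, evaluation on $(\omega_E,\eta_E)^t$ identifies the dual of $D$ with $\Pi\cdot(\Qnr)^2$, with the structures stated in (a).

For (b), the classes $\omega_Z,\omega_Z^*$ form a basis of $\cM$, and Lemma \ref{transport} gives $\int_\xi(\omega_Z,\omega^*_Z)^t=U(Z)y$. If $p=2$ then $c_4(z)\equiv z^4\pmod 2$, so the reduction is ordinary exactly when $\tau\neq0$. Lemma \ref{lattice} therefore proves (b), except when $p=2$ and $\tau\neq0$.

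In that case $X^3-3z_0X+2$ has a unit root. Any lift $S\in\Ainf$ of it is a unit and gives an element $Z$ of the required form. Over $\Ainf$, which contains the cube roots of unity, $E_Z$ is isomorphic to the curve \eqref{hesse}. For $T=(S^2+S+1)/(3S)$ one checks that
\[
2T^3-(Z+2)T^2+\tfrac13(Z^2+Z+1)=0 .
\]
So $(-T^2,T^3)$ is a point of order $2$ on \eqref{hesse}, disjoint from the origin. Let $\pi\colon E_Z\to E''$ be the quotient by this point, and let $\cM''=\HdR(E''/\Acris)$.

The isogeny $\pi$ is \'etale, so it induces an isomorphism on invariant differentials. It multiplies cup products by $2$. Hence $\pi^*\cM''$ is spanned by $\omega_Z$ and $2\omega_Z^*$. Over $\OC$, the image under $\pi$ of the $2$-torsion is the subgroup of order $2$ of the formal group of $E''$. By Lemma \ref{lattice} for $E''$, the map $\int_\xi$ is thus integral on $\pi^*\cM''$ if and only if $2\xi_0=0$, that is, $2\xi\in T_2(E)$. Replacing $\xi$ by $\xi/2$ gives the condition in (b).
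\end{proof}

\subsection{The case $\ell\neq p$}\label{ellnotp}

By the matrix of a homomorphism $f\colon\tilde E_{\tau'}\to\tilde E_\tau$ we mean the matrix $C$ with $f^*(\omega_\tau,\omega^*_\tau)^t=C(\omega_{\tau'},\omega^*_{\tau'})^t$. Composition corresponds to the product of matrices, and Verschiebung $\tilde E_{\tau^p}\to\tilde E_\tau$ has matrix $\Phi$. Suppose that $(z_0',u')$ is a second choice for $E$, leading to $\tau'$ and $\Pi'$. By \eqref{Pi}, the reduction of the isomorphism $E_{z_0'}\cong E\cong E_{z_0}$ has matrix $\Pi^{-1}\Pi'$.

\begin{proof}[Proof of Theorem \ref{mainthm}\textup{(c)}]
The pair $(gz_0,gu)$ is a second choice, with $\tau'=\tau^{p^n}$ and $\Pi'=g(\Pi)$. Let $\iota_g\colon\tilde E_{\tau'}\to\tilde E_\tau$ be the corresponding isomorphism. The map $g\colon E_{z_0}(\Kb)\to E_{gz_0}(\Kb)$ reduces to the $p^n$-Frobenius isogeny. So, as in \cite[\S2]{ST}, $g$ acts on $T_\ell(E)=T_\ell(\tilde E_\tau)$ through the endomorphism $f_g$ obtained by composing this isogeny with $\iota_g$.

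The $p^n$-Frobenius isogeny has matrix $p^nM_n(\tau)^{-1}$, and $M(\tau^{p^i})=\varphi^i(\Phi)$. Hence the matrix in (c) is that of $f_g$. An endomorphism has the same characteristic polynomial on crystalline cohomology as on $T_\ell$, which proves the first claim. The elements $g$ under consideration are dense in $G_K$. Also $V_\ell(E)$ is semisimple, because it is so over a field of good reduction. So $V_\ell(E)$ is determined by these traces.
\end{proof}

\subsection{The case $\tau=0$}

\begin{proof}[Proof of Theorem \ref{closed}]
We have $j(E_0)=1728$ for $d=2$, and $j(E_0)=0$ for $d=3$. As $1728\equiv0$ modulo $2$ and $3$, we can choose $d\neq p$ so that $j(E_0)$ and $j(E)$ have the same reduction. Then $c_4(z)^3-j(E)\Delta(z)$ has a root of positive valuation, which we take as $z_0$. In the variable $z^d$, equation \eqref{PF} is hypergeometric with parameters $(a,a;2a)$. This gives $f_0$ and $f_1$.

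By \eqref{poly} and Vandermonde's identity, $[P_N](0)$ is $(\pi_N,0)^t$ if $N\equiv1\pmod e$ and $(0,\pi_N)^t$ otherwise, where
\[
\pi_N=\binom{-2c}{m}=(-1)^m\frac{(2c)_m}{m!}.
\]
Here $(x)_m=x(x+1)\cdots(x+m-1)$. By the limit formula, $\Phi$ is diagonal if $p\equiv1\pmod e$ and antidiagonal otherwise. The non-zero entry of its first column is the limit of $\pi_{pN}/\pi_N$ along $N=p^{2n}$. Since $\det\Phi=p$, it suffices to show that this limit is $\gamma$.

For $N=p^{2n}$, the pairs $(c,m)$ belonging to $N$ and $pN$ are $(a,m)$ and $(a',m')$, with
\[
m=N/e-a,\qquad m'=pN/e-a'=pm+r,\qquad r=pa-a' .
\]
Here $r$ is an integer with $0\le2r<p$. So the factors of $(2a')_{m'}$ which are divisible by $p$ are $2a'+2r+pi=p(2a+i)$ for $0\le i<m$. The corresponding factors of $m'!$ have product $p^mm!$. By \eqref{gammap},
\[
\frac{\pi_{pN}}{\pi_N}=(-1)^{m'-m+1}\frac{\Gamma_p(2a'+m')}{\Gamma_p(2a')\Gamma_p(1+m')}=\frac{\Gamma_p(2a'+m')\Gamma_p(-m')}{\Gamma_p(2a')}.
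\]
As $m'\to-a'$, this tends to $\gamma$.

Now let $p\equiv-1\pmod e$. The solutions of $\Phi\varphi(y)=py$ are the vectors $y=(-\varphi(x),\gamma x)^t$ with $\varphi^2(x)=-px$. So the right side of \eqref{oneline} is the projection of the space in Theorem \ref{mainthm}(a) to its first coordinate, and we must check that this projection is injective. Suppose some $x\neq0$ gives first coordinate zero. Since $\Kb\otimes_{\Qnr}\Bcris\to\BdR$ is injective, we get $\varphi(x)=\lambda x$ with $\lambda\in\Qnr$. Then $\lambda\varphi(\lambda)=-p$, which is impossible because $v(\lambda)$ is an integer.
\end{proof}

\section{Curves with non-abelian inertia action}\label{nonabelian}

Suppose first that $p=3$ and that the inertia image is $C_3\rtimes C_4$. The model for $d=2$ in Section \ref{setup} shows that \eqref{three} is a valid choice of $(z_0,u)$. Every choice has $\tau=0$, because $c_4(z)\equiv z^2\pmod3$ and $j(E)$ reduces to $0$. The reduced curve $\tilde E_0$ is $y^2=x^3-x$.

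The algebra $\End(\tilde E_0)\otimes\Q$ is generated by Verschiebung $V$, with $V^2=-3$, and the automorphism $i\colon(x,y)\mapsto(-x,\sqrt{-1}\,y)$, with $iV=-Vi$. Their matrices are $\Phi$ and $\sqrt{-1}\,\mathrm{diag}(1,-1)$. The automorphisms $x\mapsto x\pm1$ of order $3$ commute with $V$, so they are $(-1\pm V)/2$. Together with $i$ they generate $\Aut(\tilde E_0)\cong C_3\rtimes C_4$.

The Hodge line of $E$ is spanned by $f_0(z_0)\omega_0+f_1(z_0)\omega_0^*$, and $t$ is a coordinate on the set of lines in $D\otimes\Kb$. A direct computation with the matrices shows that
\begin{equation}\label{action}
i\ \text{ acts by }\ t\mapsto\frac1t,\qquad r+sV\ \text{ acts by }\ t\mapsto\frac{r-s\sqrt{-3}}{r+s\sqrt{-3}}\,t\qquad(r,s\in\Q).
\end{equation}
By Section \ref{ellnotp}, a change of $(z_0,u)$ moves the Hodge line by an element of $\Aut(\tilde E_0)$, so it does not affect $J(E)$. Nor does the sign of $\sqrt{-3}$. Conjugation by $G_K$ is made up of such changes, so $J(E)\in K\cup\{\infty\}$.

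\begin{eg}
We recover the trace on which the theorem of \cite{cop3} rests. Let $K$ have odd residue degree $n$. Let $\Frob$ be a Frobenius element fixing the $\alpha_j$ and $u$, and let $\sigma$ be an element of wild inertia with $\alpha_1\mapsto\alpha_2\mapsto\alpha_3$. Then $\sigma z_0=(z_0+3)/(1-z_0)$, and $\sigma(u)/u$ is the square root of $(z_0-1)/2$ which reduces to $1$.

These formulae define an isomorphism of curves over $\Z_3[[z]]$. The matrix $(-1\pm\Phi)/2$ of its reduction can therefore be computed at $z=0$, which is sent to $3$. Its first row is then proportional to $(f_0(3),f_1(3))\equiv(1,3)\pmod9$. As $\gamma\equiv1\pmod3$, the sign is $+$. By Theorem \ref{mainthm}(c), the trace of $\rho_{E,\ell}(\sigma\Frob)$ is that of $\frac12(-1+\Phi)(-\Phi)^n$, namely $-(-3)^{(n+1)/2}$. This agrees with \cite[\S3.3]{cop3}.
\end{eg}

\begin{proof}[Proof of Theorem \ref{rigid}]
(a) Here $p$ is $2$ or $3$. Let $h\colon V_p(E)\to V_p(E')$ be an isomorphism. The representation attached to a Tate curve is not potentially crystalline, so $E'$ has potentially good reduction. Let $\tilde E,\tilde E'$ be the reductions over $\overline\F_p$. By Theorem \ref{comparison}(i), $h$ induces an isomorphism $h^*\colon D'\to D$ compatible with $\varphi$, $G_K$ and the filtrations. By Section \ref{ellnotp}, $g\in I_K$ acts on the duals of $D$ and $D'$ through automorphisms $f_g$ of $\tilde E$ and $f'_g$ of $\tilde E'$. Both automorphism groups are therefore non-abelian, so both curves are supersingular. It follows that
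\[
\Hom(\tilde E,\tilde E')\otimes\Qnr=\Hom_{\Qnr}(D',D).
\]

The linear equations $f\circ f_g=f'_g\circ f$, for $g\in I_K$, have rational coefficients. Over $\Qnr$ they have the solution $h^*$. It is unique up to a scalar by Schur's lemma, since a two-dimensional representation with finite non-abelian image is absolutely irreducible. So $h^*=\lambda f^*$ for some $f\in\Hom(\tilde E,\tilde E')$. We have $\lambda\in\Q_p$, because both maps commute with $\varphi$. By Theorem \ref{comparison}(iii), a multiple of $f$ lifts to an isogeny $\phi\colon E\to E'$ over $\Kb$. The map $V_p(\phi)$ is a multiple of $h$, so it commutes with $G_K$. Hence $\phi$ is defined over $K$.

Suppose moreover that $h(T_p(E))=T_p(E')$. Dividing $\phi$ by an integer, we may assume that its kernel is cyclic. As $T_p(\phi)$ is a scalar times an isomorphism, the degree of $\phi$ is then prime to $p$. On the other hand, $E[\ell]$ is irreducible for every $\ell\neq p$. Indeed, the inertia image contains an element of order $3$ (if $p=3$) or $4$ (if $p=2$) which is conjugate to its inverse. Its two eigenvalues are distinct modulo $\ell$, and the conjugating element exchanges the eigenlines. So $\phi$ has degree $1$. The converse statements are clear.

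(b) A quadratic twist rescales the $\alpha_j$, so it does not change $J$. It also preserves the hypotheses. For the direct implication we may thus assume, by (a), that there is an isogeny $E\to E'$ over $K$. Its reduction $f\in\End(\tilde E_0)$ matches the two Hodge lines and intertwines the two actions of inertia. Both actions have image $\Aut(\tilde E_0)$, so $f$ normalises this group, and hence normalises $\Q(V)$. So $f$ equals $\beta$ or $i\beta$ with $\beta\in\Q(V)^\times$. Now $\beta i\beta^{-1}=(\beta/\bar\beta)\,i$ is an automorphism, so $(\beta/\bar\beta)^6=1$. By \eqref{action}, $J(E)=J(E')$.

Conversely, by \eqref{action} the elements $i$, $V$ and $(-1+V)/2$ generate all the maps $t\mapsto\zeta t^{\pm1}$ with $\zeta^6=1$. So if $J(E)=J(E')$, some non-zero endomorphism of $\tilde E_0$ matches the two Hodge lines. By Theorem \ref{comparison}(iii), the curves are isogenous over $\Kb$. The group $\Hom_{\Kb}(E,E')$ has rank one, so $G_K$ acts on it by a character $\chi$ of order at most $2$. Then $V_3(E')\cong V_3(E)\otimes\chi$.
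\end{proof}

\begin{remark}
For $\ell\neq p$, Theorem \ref{mainthm} describes only $V_\ell(E)$. When the inertia image is non-abelian this is no loss: $E[\ell]$ is irreducible, so the stable lattice is unique up to scaling. For these curves, and in particular for those of \cite{cop3}, we have therefore determined $T_\ell(E)$ for every prime $\ell$.
\end{remark}

\end{document}
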